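# The sharp exponent for online balancing of sparse sign vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vectors in $\{-1,0,1\}^n$ with at most $d$ nonzero entries arrive online and must be signed so that all partial sums stay small. Let $\alpha_d=(2^{d-1}-1)/(2^d-1)$. For every fixed $d$ and uniformly random arrivals, we show that the optimal discrepancy has order $\log\log n+(\log T/\log n)^{\alpha_d}$ for $n\le T\le e^{cn}$. This answers a question of Altschuler and Tikhomirov in this range, and disproves Wengiel's conjecture that the exponent is $1/2$ for $d\ge3$. We also determine the order of the adaptive game for all $n$ and $T$, and of the oblivious game whenever $\log T\ge(\log n)^{3/2}$.

## 1. Introduction

Fix $d\ge2$ and let $n\ge d$. Let $V$ be the set of vectors in $\{-1,0,1\}^n$ with at most $d$ nonzero entries. Vectors $v_1,\dots,v_T\in V$ arrive one at a time, and each must immediately receive a sign $\varepsilon_t$. The algorithm knows $n$ and $T$. Put
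$$X_t=\sum_{s\le t}\varepsilon_sv_s,\qquad \operatorname{disc}=\max_{t\le T}\|X_t\|_\infty .$$
This is the online Beck–Fiala problem at constant sparsity. Implicit constants depend only on $d$, and on $c$ where it appears. Write
$$\alpha_k=\frac{2^{k-1}-1}{2^k-1},\qquad\text{so that}\quad \alpha_1=0,\ \alpha_2=\tfrac13,\ \alpha_3=\tfrac37,\ \alpha_4=\tfrac7{15}.$$

### Previous results

**Adaptive adversary.** The greedy rule gives $O(\sqrt T)$. For an unbounded horizon the value is $\Theta(n^{d-1})$, by work of Bárány [7] (see [12]). For $d=2$ the value is $\Theta(\min\{T^{1/3},n\})$. The lower bound is due to Ajtai et al. [2], and the upper bound to Bansal, Prabhu, Singla and Sundaram [8]. For $d\ge3$ and large $n$, Wengiel's forcing strategy [12] gives $\Omega(T^{\alpha_d})$.

**Random arrivals.** Here the $v_t$ are independent, and each support is a uniformly random $d$-set. The nonzero entries are all $1$ (the *binary model*) or are independent uniform signs (the *signed model*). Altschuler and Tikhomirov [3, 4] found the order $\log\log n$ for $T=\Theta(n)$ and asked how it depends on $T$. For $n\le T\le e^{cn}$, in both models, Wengiel [12, Theorem 1 and its corollary] proved
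$$\log\log n+\Big(\frac{\log T}{\log n}\Big)^{\alpha_d}\ \lesssim\ \inf\mathbb E\operatorname{disc}\ \lesssim\ \log\log n+\Big(\frac{\log T}{\log n}\Big)^{1/2},\tag{1}$$
where the infimum is over online algorithms. That paper shows that the left side is tight for $d=2$, and conjectures that the exponent is $1/2$ for $d\ge3$.

**Oblivious adversary.** Kulkarni, Reis and Rothvoss [9] obtained $O(\sqrt{\log T})$, and Aden-Ali [1] made this efficient. With real entries the bound is optimal already for $d=2$ [9]. Lei [10] obtained the optimal $O((\log T)^{1/3})$ for the vectors $e_u-e_v$. For growing sparsity $d\ge(\log T)^{1+o(1)}$, the bound $O(\sqrt d)$ holds [5].

To my knowledge, for fixed $d\ge 3$ the square-root exponent had not been improved in any of the three models.

### New results

Define
$$F(n,N)=\min_{1\le k\le d}N^{\alpha_k}\,n^{(d-k)/(2^k-1)}.$$
Always $F(n,N)\le N^{\alpha_d}$, with equality if $n\ge N^{1/3}$. For $d=3$, we have $F(n,N)=\min\{N^{3/7},(nN)^{1/3},n^2\}$.

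**Theorem 1 (adaptive).** For all $n\ge d$ and $T\ge1$, a deterministic online algorithm achieves $\operatorname{disc}=O(F(n,T))$ on every input. An adaptive adversary can force $\Omega(F(n,T))$ against every algorithm, using only $0/1$ vectors.

**Theorem 2 (random).** Fix $c>0$, and let $n\ge3$ and $n\le T\le e^{cn}$. In both random models, a deterministic online algorithm achieves
$$\operatorname{disc}=O\big(\log\log n+(\log T/\log n)^{\alpha_d}\big)$$
with probability at least $1-1/T$.

Since $\operatorname{disc}\le T$ always, the same bound holds in expectation. Thus the left side of (1) is the true order for every $d$.

**Theorem 3 (oblivious).** Let $\delta\in(0,1)$, $N=\ln(T/\delta)\ge1$ and $\beta_d=1-2^{d-2}/(2^d-1)\ge2/3$. There is a randomized online algorithm that, on every fixed input, with probability at least $1-\delta$ achieves
$$\operatorname{disc}=\begin{cases}O(F(n,N))&\text{if }\ln n\le N^{\beta_d},\\[2pt] O\big(\sqrt N\,(\ln n/N)^{2^{1-d}}\big)&\text{if }N^{\beta_d}\le\ln n\le N.\end{cases}$$

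**Theorem 4 (lookahead).** Suppose the algorithm also sees $v_{t+1},\dots,v_{t+W}$ before choosing $\varepsilon_t$.

(a) Let $R=\lfloor T/(W+1)\rfloor$. A randomized oblivious adversary forces $\operatorname{disc}=\Omega(F(n,\ln R))$ with probability $1-o(1)$ as $R\to\infty$.

(b) In both random models, if $n\le T\le e^{cn}$ and $W\le\sqrt n$, then $\operatorname{disc}=\Omega((\log T/\log n)^{\alpha_d})$ with probability $1-o(1)$ as $n\to\infty$.

So the oblivious value is $\Theta(F(n,\log T))$ when $\ln T\ge(\ln n)^{3/2}$, and a lookahead of $T^{0.99}$ does not change its order. The value is $o(\sqrt{\log T})$ whenever $T$ is superpolynomial in $n$. For $d\ge3$, I do not determine the oblivious value when $\ln n\gg(\ln T)^{\beta_d}$.

### Method and credit

Theorem 4 draws on Xu's analysis of admission control with lookahead [13]. There, performance is limited by rare input excursions of logarithmic length. Buffers as long as the lookahead window hide these excursions from the policy, and diversions are charged against later idling.

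Section 6 uses the buffered excursions directly. Section 4 loosely resembles admission control. It *diverts* the rare arrivals on which two very high coordinates collide, and bounds the number of diversions before the system next becomes *idle*. This reduces the random problem to the adaptive game with $O(\log T/\log n)$ rounds. That game is solved by a new device, Lemma 2, which also drives Theorem 3.

Rare-block lower bounds for discrepancy also appear in [2, 9, 12]. The radix idea in Section 6, and the exponent $\alpha_d$ as a lower bound, are Wengiel's. Section 4 uses layered induction as in [6], priority for high coordinates as in [4], and a product potential related to the symmetric polynomials of [12]. Section 5 uses stationary walks [11, 5] and Aden-Ali's coupling of three walks [1]. The proofs of Theorems 1–4 are self-contained.

## 2. Scales and groups

A *scale system* consists of reals $A_0\ge1$ and $b_1\ge\dots\ge b_{d-1}\ge1$. We write
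$$A_j=A_0b_1\cdots b_j,\qquad K=A_{d-1}.$$

**Lemma 1.** For every $N\ge1$ there is a scale system with $A_0=1$, $b_1\le n$ and $K=F(n,N)$ such that $KA_jb_j\le N$ for all $1\le j<d$, with equality whenever $b_j<n$.

*Proof.* For $\theta\ge1$ put $b_j=\min\{n,\theta^{2^{d-1-j}}\}$. Then $K=\min_{1\le k\le d}\theta^{2^{k-1}-1}n^{d-k}$. Choose $\theta$ so that $K^2\theta=N$. This gives
$$\theta=\max_k\big(Nn^{-2(d-k)}\big)^{1/(2^k-1)},\qquad K=\sqrt{N/\theta}=F(n,N).$$
We have $b_j\le\theta\,b_{j+1}\cdots b_{d-1}$. Indeed, the right side is at least $n$ if some $b_i$ with $i>j$ equals $n$, and it equals $\theta^{2^{d-1-j}}$ otherwise. Equality holds if $b_j<n$. Multiply by $KA_j$. ∎

A *ranking* is a map $h:[n]\to\{1,\dots,d\}$. Put $H_j=\{u:h(u)>j\}$. A nonzero $a\in V$ is a *group* for $h$ if its support can be listed as $u_1,\dots,u_k$ with
$$u_1\in H_{d-1},\qquad u_i\in H_{d+1-i}\quad(2\le i\le k).\tag{2}$$
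Its *weight* is $w(a)=A_{d-k}\ge1$. Raising $h(u)$ destroys no group, and every group it creates has $u$ in its support.

**Lemma 2.** Fix a scale system and a ranking.

(a) Every $v\in V$ splits as $v=a+r$ with disjoint supports, where $a$ is zero or a group, and $h(u)<d$ on $\operatorname{supp}r$. If $a\neq0$, then also $A_{h(u)}\le w(a)$ on $\operatorname{supp}r$.

(b) If $m\ge1$ and $|H_j|\le mb_j$ for $1\le j<d$, then for every $u$,
$$\sum_{\text{groups }a:\ a(u)\ne0}w(a)\le d^2\,2^d\,m^{d-1}K .$$

*Proof.* (a) List $\operatorname{supp}v$ as $u_1,u_2,\dots$ in order of nonincreasing rank, breaking ties by index. If no coordinate in the list has rank $d$, take $a=0$. Otherwise let $k\ge1$ be maximal such that $u_1,\dots,u_k$ satisfy (2), and let $a$ be the restriction of $v$ to these coordinates. By maximality, all remaining coordinates have rank at most $d-k$.

(b) The $k$ positions in (2) have at most $mb_{d-1},\,mb_{d-1},\,mb_{d-2},\dots,mb_{d+1-k}$ choices respectively. Placing $u$ in a given position removes one factor, and each factor is at least $mb_{d-1}$. So at most $km^{k-1}K/A_{d-k}$ lists contain $u$. Each list supports $2^k$ groups of weight $A_{d-k}$. Sum over $k$. ∎

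## 3. The upper bound in Theorem 1

Take the scales of Lemma 1 with $N=T$. The algorithm keeps a ranking $h$, initially $h\equiv1$. It also keeps integer registers $y_{u,j}$ for $u\in[n]$ and $1\le j<d$, and $z_a$ for nonzero $a\in V$. All registers start at zero, and they always satisfy
$$X_t=\sum_{u,j}y_{u,j}e_u+\sum_az_a\,a .$$

When $v$ arrives, split it as $v=a+r$ by Lemma 2(a), and do the following. Terms involving $z_a$ are omitted if $a=0$.

1. Compute $g=z_a+\sum_{u\in\operatorname{supp}r}\frac{A_{h(u)}}K\,r(u)\,y_{u,h(u)}$, and choose $\varepsilon$ with $\varepsilon g\le0$.
2. Add $\varepsilon$ to $z_a$. Add $\varepsilon r(u)$ to $y_{u,h(u)}$ for each $u\in\operatorname{supp}r$.
3. For each $u\in\operatorname{supp}r$ with $|y_{u,h(u)}|\ge K$, raise $h(u)$ by one. The old register never changes again.

*Few coordinates have high rank.* Let
$$\Phi=\sum_{u,j}\frac{A_j}K\,y_{u,j}^2+\sum_az_a^2 .$$
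A step changes at most $d$ registers, and $A_j\le K$. So it increases $\Phi$ by at most $2\varepsilon g+d\le d$. Every $u\in H_j$ has $|y_{u,j}|\ge K$ and contributes at least $KA_j$ to $\Phi$. Hence $|H_j|\le\min\{n,\,dT/(KA_j)\}\le db_j$ by Lemma 1.

*Group registers stay small.* Each $y$-register read in step 1 has absolute value less than $K$. If $a\ne0$, Lemma 2(a) therefore gives $|g-z_a|\le(d-1)w(a)$. So $z_a$ moves toward zero whenever it is used and $|z_a|>(d-1)w(a)$. It follows that $|z_a|\le dw(a)$ at all times.

Only groups of the current ranking have nonzero registers. By Lemma 2(b) with $m=d$,
$$|X_t(u)|\le(d-1)(K+1)+d^{d+2}2^dK=O(F(n,T)).\qquad∎$$

## 4. Proof of Theorem 2

We use one excursion estimate three times.

**Lemma 3.** Let $Z_t\ge0$ be adapted, let $\tau$ be a stopping time, and let $z>0$, $\kappa\ge1$ and $L\ge0$. Suppose $Z_0\le z$. Suppose that on $\{t<\tau\}$ we have $Z_{t+1}\le\kappa Z_t$, and that $\mathbb E[Z_{t+1}\mid\mathcal F_t]\le Z_t$ if in addition $Z_t>z$. Then
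$$\Pr\Big[\max_{t\le\tau\wedge T}Z_t>\kappa ze^L\Big]\le Te^{-L}.$$

*Proof.* Fix $s\in[T]$. On the event $\{s\le\tau,\ Z_{s-1}\le z\}$ we have $Z_s\le\kappa z$. Start the process at $s$, and stop it at $\tau$ or when it is at most $z$. It is then a nonnegative supermartingale, so it exceeds $\kappa ze^L$ with probability at most $e^{-L}$. Every exceedance occurs in one of these $T$ excursions. ∎

### Parameters and algorithm

We may assume $n$ is large, since otherwise $T\le e^{cn}$ is bounded. Put
$$L=3\ln T,\qquad \rho=n^{1/(16(d+1))},\qquad N=\lceil L/\ln\rho\rceil+d+3=O(\log T/\log n).$$
Let $K=O(N^{\alpha_d})$ be an integer, at least $N^{1/3}$, that bounds the discrepancy of the algorithm of Section 3 with horizon $N$. Put
$$D=\lceil\log_2\log_2n\rceil+32(d+1)+2K,\qquad C_1=2^{d+2}d^2,\qquad q_k=\frac{2^{-2^k}}{C_1D}.$$
Then $q_{k+1}=C_1Dq_k^2$. Let $k^*$ be the least $k\ge0$ with $q_k\le n^{-1/8}$, so $k^*\le\lceil\log_2\log_2n\rceil$. Finally, for a large integer $C_2=C_2(d,c)$, put
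$$B=C_2D,\qquad G=B+k^*,\qquad G^*=G+32(d+1).$$

The *height* of $u$ is $|X(u)|$, where $X$ is the current sum. Call $u$ *critical* if its height is at least $G^*$. The algorithm keeps one copy of the algorithm of Section 3, with horizon $N$. It signs an arrival $v$ as follows.

1. If all heights in $\operatorname{supp}v$ are below $B$, choose $\varepsilon$ with $\varepsilon\langle X,v\rangle\le0$.
2. Otherwise, if $\operatorname{supp}v$ has at most one critical coordinate, move a highest coordinate of $\operatorname{supp}v$ toward zero.
3. Otherwise *divert* $v$: give its restriction to the critical coordinates to the copy, and use the sign that the copy returns. If the copy has already received $N$ vectors, use $+1$.

After each step, if no coordinate is critical, the system is *idle*, and the copy is replaced by a fresh one.

Let $J_t$ be the number of vectors received by the current copy. Let $Y_i(t)$ be the number of coordinates of height at least $i$. Let $\tau$ be the first time at which $J_t\ge N$, or $Y_{B+k}(t)>q_kn$ for some $0\le k\le k^*$. We record three facts.

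**(F1)** For $B\le i\le G^*$, if an arrival touches exactly one coordinate of height at least $i$, that coordinate moves toward zero.

**(F2)** For $t\le\tau$, all heights are at most $G^*+2K\le B+D\le2B$.

To see (F2), consider a maximal time interval during which $u$ is critical. It starts at height $G^*$, and the copy is not replaced during it. Every arrival touching $u$ either lowers $u$ or is diverted. The net effect of the diverted arrivals on $u$ is a difference of two partial sums of the copy, so it is at most $2K$ in absolute value.

**(F3)** Suppose $Y_i\le qn$, and fix $u$. The next arrival touches $u$ with probability $d/n$. Conditionally on this, it touches another coordinate of height at least $i$ with probability at most $dq$.

All drift estimates below are conditional on the past, at a time $t<\tau$.

### Step 1: the base level

Let $Q=\|X\|_2^2$ and $\mu=\|X\|_1/n$. We first show that $\mathbb E|\langle X,v\rangle|\ge\mu/3$.

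In the signed model, Jensen's inequality even gives $\mathbb E|\langle X,v\rangle|\ge\mu$. In the binary model, choose distinct uniform indices $u_0,\dots,u_d$ and put $S_i=\sum_{j\ne i}X(u_j)$. Each $S_i$ has the law of $\langle X,v\rangle$. The identity $X(u_0)=\frac1d\sum_iS_i-S_0$ gives the claim.

Let $I_u$ indicate that $\operatorname{supp}v\setminus\{u\}$ contains a coordinate of height at least $B$. Then
$$\varepsilon\langle X,v\rangle\le-|\langle X,v\rangle|+2\sum_{u\in\operatorname{supp}v}|X(u)|\,I_u .$$
If the support has no coordinate of height at least $B$, this is rule 1. If it has exactly one, it follows from (F1) and the triangle inequality. If it has at least two, every $I_u$ equals $1$ and the inequality is immediate.

Since $\Delta Q=d+2\varepsilon\langle X,v\rangle$, (F3) gives
$$\mathbb E\Delta Q\le d-\tfrac23\mu+4d^2q_0\mu\le d-\mu/2 .$$
Also $|\Delta Q|\le5dB$ and $\mathbb E|\Delta Q|\le d+2d\mu$. With $\lambda=1/(60d^2B)$, the inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
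$$\mathbb Ee^{\lambda\Delta Q}\le1+\lambda\big(d+\tfrac1{12}-\tfrac\mu3\big).$$
This is at most $1$ when $\mu\ge4d$. Because $Q\le2Bn\mu$, that holds whenever $Q>8dBn$.

Apply Lemma 3 to $e^{\lambda Q}$. Except with probability $Te^{-L}$, up to time $\tau\wedge T$ we have
$$Y_B\le\frac Q{B^2}\le\frac{8dn+5d+60d^2L}B\le q_0n .$$
The last inequality uses $L\le3cn$ and fixes $C_2$.

### Step 2: the intermediate levels

Let $0\le k<k^*$, $i=B+k$ and $M=\sum_u(|X(u)|-i)_+$. By (F2), $Y_{i+1}\le M\le DY_{i+1}$.

By (F1), $M$ can increase only if the arrival touches two coordinates of height at least $i$. This has probability at most $d^2q_k^2$, and the increase is at most $d$. On the other hand, $M$ decreases by one with probability at least $Y_{i+1}\frac dn(1-dq_k)\ge M/(Dn)$. Hence
$$\mathbb E\,2^{\Delta M}\le1-\frac M{2Dn}+2^dd^2q_k^2,$$
which is at most $1$ when $M\ge q_{k+1}n/2$.

Apply Lemma 3 to $2^M$. Except with probability $Te^{-L}$, up to time $\tau\wedge T$ we have $M\le q_{k+1}n/2+d+2L$.

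Since $k<k^*$, we have $q_k>n^{-1/8}$. This implies $q_{k+1}n\ge n^{3/4}$ and $D<n^{1/8}$. Therefore $L\le N\ln n\le D^3\ln n\le n^{3/8}\ln n$. For large $n$ we conclude that $Y_{i+1}\le q_{k+1}n$.

### Step 3: diversions between idle times

Put $q=n^{-1/8}$, so that $Y_G\le qn$, and put $\eta=n^{-2}$. Define
$$f(x)=1-\eta+\eta\rho^{(x-G)_+},\qquad Z=\rho^{J}\prod_uf(|X(u)|).$$
For a coordinate $u$ of height $x\ge G$, put $\sigma_u=\eta\rho^{x-G}/f(x)\in(0,1)$. For other coordinates put $\sigma_u=0$. Let $S$ be the sum of $\sigma_u$ over heights strictly above $G$. Then $\sum_u\sigma_u\le S+1/n$. We use three observations.

- Raising the height of $u$ multiplies its factor by $1+(\rho-1)\sigma_u\le\rho$.
- Lowering it never increases its factor. From a height above $G$, lowering multiplies the factor by $1-(1-1/\rho)\sigma_u\le1-\sigma_u/2$.
- A critical coordinate has $\sigma_u\ge1/2$, since $\eta\rho^{G^*-G}=1$.

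Replacing the copy can only decrease $Z$. So every step multiplies $Z$ by at most $\rho^{d+1}$, and also by at most
$$1+2\rho^{d+1}\sum_{u\in\operatorname{supp}v}\sigma_u .$$
For a diversion, the second bound follows from the first, since some $\sigma_u\ge1/2$. For other steps it follows by telescoping the product.

By (F1), $Z$ can increase only if the arrival touches two coordinates of height at least $G$. Using (F1) and (F3),
$$\mathbb E\frac{Z_{t+1}}{Z_t}\le1+\frac dn\Big[-\frac{1-dq}2\,S+2dq\rho^{d+1}\Big(S+\frac1n\Big)\Big].$$
Since $q\rho^{d+1}=n^{-1/16}$, this is at most $1$ when $S\ge1/2$ and $n$ is large.

If $S<1/2$, no coordinate is critical, so $J=0$. A factor at height above $G$ is at most $1/(1-\sigma_u)$, and all other factors equal $1$. So in this case $Z\le1/(1-S)<2$.

Lemma 3 therefore applies with $z=2$ and $\kappa=\rho^{d+1}$. Except with probability $Te^{-L}$, up to time $\tau\wedge T$ we have $\rho^J\le Z\le\rho^{d+2}e^L$, and hence $J<N$.

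### Conclusion

The total failure probability is at most $(k^*+2)Te^{-L}\le1/T$. Outside the failure events, none of the conditions defining $\tau$ holds at time $\tau\wedge T$. So $\tau>T$, and (F2) gives $\operatorname{disc}\le2B=O(\log\log n+N^{\alpha_d})$. ∎

## 5. Proof of Theorem 3

We replace the registers of Section 3 by a stationary random state, in which ranks can also fall. The following coupling is the device of Aden-Ali [1].

**Lemma 4.** For $i=1,2,3$, let $p_i^\pm\in[0,\frac13]$ satisfy $q_i:=p_i^++p_i^-\ge\frac13$. There are coupled random variables $s_i\in\{-1,0,1\}$ with $\Pr[s_i=\pm1]=p_i^\pm$ and $s_1+s_2+s_3\in\{-1,1\}$.

*Proof.* Put $p=(q_1+q_2+q_3-1)/2$. Then $0\le p\le\min_iq_i$, and both $\sum_ip_i^+$ and $\sum_ip_i^-$ are at least $p$. We make all three variables nonzero with probability $p$, and only $s_i$ nonzero with probability $q_i-p$. These probabilities sum to $1$.

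The intervals $[\,p-\min(p,p_i^-),\ \min(p,p_i^+)\,]$ are nonempty. Their right endpoints sum to at least $p$, and their left endpoints to at most $2p$. So we can pick $t_i$ in the $i$th interval with $p\le\sum_it_i\le2p$.

The set $\{x\in[0,1]^3:1\le\sum_i x_i\le2\}$ is the convex hull of the six nonconstant $0/1$ vectors. Hence, on the event that all three variables are nonzero, we can choose signs that are not all equal and give mass $t_i$ to $s_i=1$. On the event that only $s_i$ is nonzero, assign the remaining masses $p_i^+-t_i\ge0$ and $p_i^--(p-t_i)\ge0$. ∎

**Proposition 5.** Let $N\ge1$. Suppose a scale system satisfies $KA_1\ge\ln n$, and for each $j$ either $b_j\ge n$ or $KA_jb_j\ge N$. Then a randomized online algorithm achieves $\operatorname{disc}=O(K)$ on every fixed input, with probability at least $1-Te^{-N}$.

*Proof.* **The stationary law.** Let $\gamma=1/(4d)$. Let $\Lambda\ge d$ be a large integer depending only on $d$, and put $\ell=\Lambda\lceil K\rceil$. For $1\le j<d$ define
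$$g_j(y)=\gamma\frac{A_j}K\big(|y|-(j-1)\ell\big)_+^2,\qquad E_j=g_j(j\ell)\ge\gamma\Lambda^2KA_j .$$
Put $g_d=0$ and $E_0=0$. A *state* is a triple $\omega=(h,y,z)$. Its law $\pi$ is defined as follows.

- The pairs $(h(u),y(u))$ are independent. For $1\le j\le d$ and integers $|y|\le j\ell$, the pair $(j,y)$ has probability proportional to $\exp(-E_{j-1}/2-g_j(y))$.
- Given these pairs, each group $a$ has an independent integer $z_a$. Its law is proportional to $e^{-\gamma z^2}$ on $|z|\le R_a:=\lceil4d\Lambda w(a)\rceil$. For all other $a$, set $z_a=0$.

The *position* of $\omega$ is $x(\omega)=y+\sum_az_aa$. Call $\omega$ *typical* if $|H_j|\le b_j$ for all $1\le j<d$. By Lemma 2(b), typical states have $\|x(\omega)\|_\infty=O(K)$.

The pair $(1,0)$ has weight $1$. So, using $n\le e^{KA_j}$ and taking $\Lambda$ large,
$$n\Pr[h(u)>j]\le nd(2d\ell+1)e^{-E_j/2}\le e^{-\Lambda KA_j}.$$
A union bound over sets of $\lfloor b_j\rfloor+1$ coordinates gives $\Pr[|H_j|>b_j]\le e^{-\Lambda KA_jb_j}$. This event is empty if $b_j\ge n$. Hence
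$$\pi(\text{atypical})\le de^{-\Lambda N}.\tag{3}$$

**Moving along an arrival.** Fix a nonzero $v\in V$. Given $\omega$ with $\pi(\omega)>0$, split $v=a+r$ according to $h$. Let $\omega^\pm$ be obtained by adding $\pm r$ to $y$ and, if $a\neq0$, adding $\pm1$ to $z_a$. Then $x(\omega^\pm)=x(\omega)\pm v$. Both maps are injective, because they preserve $h$ and are translations for fixed $h$.

Call $\omega$ *blocked* if $|y(u)|=h(u)\ell$ for some $u\in\operatorname{supp}r$. We claim that
$$\pi(\omega^+)+\pi(\omega^-)\ge\tfrac32\pi(\omega)\qquad\text{if $\omega$ is not blocked.}\tag{4}$$
Suppose first that $a=0$ or $|z_a|<R_a$. At most $d$ variables change, and each exponent has second difference at most $2\gamma$. So $\pi(\omega^+)\pi(\omega^-)\ge e^{-2\gamma d}\pi(\omega)^2$. Now (4) follows from the AM–GM inequality and $2e^{-1/4}>3/2$.

Suppose instead that $|z_a|=R_a$, and take the move that lowers $|z_a|$. On its range, $g_j$ has slope at most $4\gamma\Lambda A_j$. By Lemma 2(a), this move multiplies the probability by at least
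$$\exp\big(\gamma(2R_a-1)-4(d-1)\gamma\Lambda w(a)\big)\ge e^{\Lambda/d}>\tfrac32 .$$
This proves (4).

Now let $\omega$ be blocked and typical. Take the first blocking coordinate $u$, of rank $j<d$. Let $\omega'$ be obtained by raising $h(u)$ by one, with $y$ and $z$ unchanged. The position does not change.

Since $g_{j+1}(j\ell)=0$, the weight of the pair $(h(u),y(u))$ grows by a factor of at least $e^{E_j/2}$. By Lemma 2(b) with $m=2$, at most $O(K)$ new groups appear. Each new register is zero with probability at least $(\sum_{z\in\mathbb Z}e^{-\gamma z^2})^{-1}$. Neither of these two bounds depends on $\Lambda$. So, for large $\Lambda$,
$$\pi(\omega')\ge\exp\big(\gamma\Lambda^2K/2-O(K)\big)\,\pi(\omega)\ge6d\,\pi(\omega).\tag{5}$$
The map $\omega\mapsto\omega'$ is at most $d$-to-one.

**One walk.** Put two states in the same *block* if they agree on $h(u)$ and $y(u)$ for all $u\notin\operatorname{supp}v$, and on $z_a$ whenever $\operatorname{supp}a\not\subseteq\operatorname{supp}v$. The three maps above preserve blocks.

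Within a fixed block, the *cell* at $x$ is the set of states with position $x$. Let $\nu(x)$ be its $\pi$-mass. Call the cell *good* if atypical states carry at most $1/6$ of this mass.

By (5), blocked typical states carry at most $1/6$ of the mass of any cell. So unblocked states carry at least $2/3$ of the mass of a good cell. Summing (4) over them gives
$$\nu(x+v)+\nu(x-v)\ge\nu(x)\qquad\text{for every good cell.}\tag{6}$$

From a state in the cell at $x$, the walk chooses $s=\pm1$ with probabilities
$$p^\pm=\tfrac13\min\{1,\ \nu(x\pm v)/\nu(x)\},$$
and chooses $s=0$ otherwise. If $s=0$, it stays put. If $s\ne0$, it draws a new state from $\pi$ conditioned on the cell at $x+sv$ in the same block. This kernel is reversible for $\pi$. In a good cell, (6) gives $p^++p^-\ge1/3$.

**The algorithm.** Start three walks from $\pi$, and ignore zero arrivals. If all three current cells are good for $v_t$, couple the three steps by Lemma 4 and output $\varepsilon_t=s_1+s_2+s_3$. Otherwise move the walks independently and output $+1$.

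In either case, conditionally on the past, each walk follows its own kernel. The input is fixed, so each walk has law $\pi$ at every time. Under $\pi$, the probability of lying in a bad cell is at most $6\pi(\text{atypical})$.

By (3), with probability at least $1-21(T+1)de^{-\Lambda N}\ge1-Te^{-N}$, all cells encountered are good and all states are typical. On this event,
$$X_t=\sum_{i=1}^3\big(x(\omega^i_t)-x(\omega_0^i)\big)$$
has norm $O(K)$ for every $t\le T$. ∎

*Proof of Theorem 3.* If $\ln n\le N^{\beta_d}$, use the scales of Lemma 1. Either $b_1=n$, and then $KA_1\ge n$. Or $b_1<n$, and then $\theta=N^{1/(2^d-1)}$ and $KA_1=N/b_1=N^{\beta_d}$. In both cases Proposition 5 applies.

If $N^{\beta_d}\le\ln n\le N$, put
$$\theta=(N/\ln n)^{2^{2-d}},\qquad b_j=\theta^{2^{d-1-j}},\qquad A_0=\big(N/\theta^{2^d-1}\big)^{1/2}\ge1 .$$
Then $KA_jb_j=K^2\theta=N$ for all $j$, and $KA_1=N/b_1=\ln n$. Proposition 5 applies with $K=\sqrt N(\ln n/N)^{2^{1-d}}$. ∎

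## 6. Lower bounds

**Lemma 6.** For every $N\ge1$ there are integers $k=\Omega(F(n,N))$ and $m$, with $1\le k\le m\le N$, and a *pool* of at most $\min\{n,d+N^{1/3}\}$ coordinates, with the following property. From any integer starting point, an adversary can force some pool coordinate to absolute value at least $k$ within $m$ requests. Each request is a $0/1$ vector with exactly $d$ ones, all in the pool. It depends only on the current value of one distinguished coordinate $u_0$, which it always touches.

*Proof.* Take the scales of Lemma 1. Put $c_0=1/(16d)$, $m_j=\lceil c_0b_j\rceil\le b_j$ and $k=m_1\cdots m_{d-1}\ge c_0^{d-1}K$.

The pool consists of $u_0$ and one coordinate for each pair $(j,i)$ with $1\le j<d$ and $|i|<m_j$. That coordinate $u$ has *price* $p_u=i\,m_1\cdots m_{j-1}$. The pool has at most $d+b_1/8$ coordinates, and exactly $d$ if $n<2d$. Since $b_1\le n$ and $b_1^3\le KA_1b_1\le N$, the size bound follows. The total absolute price is
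$$P\le\sum_jA_jb_j\le(d-1)N/K .$$

If $|x(u_0)|<k$, the mixed-radix expansion writes $-x(u_0)$ as a sum of prices, one for each $j$. Request the indicator of $u_0$ and those $d-1$ coordinates. For either sign, the quantity
$$\Psi(x)=\tfrac12x(u_0)^2+\sum_up_u\,x(u)$$
increases by exactly $1/2$.

On the region where all pool coordinates lie in $(-k,k)$, any two values of $\Psi$ differ by less than $k^2/2+2kP$. So $m=k^2+4kP$ requests suffice.

If $k=1$, then $m=1$. Otherwise some $m_j\ge2$, so $m_j\le2c_0b_j$ and $k\le2c_0K$. Since $K^2\le N$, we get $m\le(4c_0^2+8c_0d)N\le N$. ∎

Taking $N=T$ proves the lower bound in Theorem 1.

*Proof of Theorem 4.* Following [13], we separate the requests by *buffers*, each consisting of $W$ consecutive arrivals that avoid the pool. At the end of a buffer, the pool coordinates are determined by the arrivals so far and the algorithm's coins. Indeed, every sign affecting them was chosen before any later arrival entered the window.

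A *slot* is one arrival followed by a buffer. A *trial* consists of $m$ slots. It *succeeds* if the input follows the strategy of Lemma 6 until some pool coordinate has absolute value at least $k$.

(a) Take $N=\frac14\ln R$, and use zero vectors as buffers. At the start of a trial, the adversary guesses $X(u_0)$ uniformly among the integers in $(-k,k)$. At the start of each later slot, it adds a fresh uniform sign to its guess. It submits the request belonging to its guess, or zero if the guess is out of range.

Conditionally on the past, a trial succeeds with probability at least $2^{-(m-1)}/(2k)\ge4^{-m}\ge R^{-1/2}$. For large $R$ there are at least $R/\ln R$ trials. All of them fail with probability at most $\exp(-\sqrt R/\ln R)$. Finally, $F(n,N)\ge\frac12F(n,\ln R)$.

(b) Take $N=\ln T/(10d\ln n)$. If $N<1$, the claim follows from $\operatorname{disc}\ge1$. Otherwise, for large $n$ we have $N\le n$, so $k=\Omega(N^{\alpha_d})$. Precede each trial by one extra buffer.

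A run of $W\le\sqrt n$ arrivals avoids the pool with probability at least $1-Wd(d+n^{1/3})/n\ge1/2$. A prescribed request arrives with probability at least $(2n)^{-d}$. So, conditionally on the past, a trial succeeds with probability at least
$$\tfrac12\big(\tfrac12(2n)^{-d}\big)^m\ge n^{-2dN}=T^{-1/5}.$$
A trial has length at most $(N+1)(\sqrt n+1)\le T^{3/5}$. All $\lfloor T^{2/5}\rfloor$ trials fail with probability $o(1)$. ∎
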